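# On CCZ-equivalence of the Niho and Kasami functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budaghyan, Calderini and Villa conjectured that every function CCZ-equivalent to a non-Gold APN monomial is EA-equivalent to that monomial or to its inverse. Kölsch proved this for the inverse function. We prove it for the Niho function in every sufficiently large odd dimension $n$. In the same dimensions we prove it for the Kasami function $x^{2^{2k}-2^k+1}$ whenever $rk\equiv\pm1 \pmod n$ for some $3\le r\le n^{1/9}$. To our knowledge these are the first infinite families of almost bent functions for which the conjecture is known. Both results follow from one theorem: for a class of rational functions on $\mathbb F_{2^n}^2$, the trace cannot equal $1$ throughout an $n$-dimensional subspace other than a coordinate axis. The proof combines algebraic degree estimates with the analysis of a pole along a quadric.

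## I. Introduction

The resistance of an S-box to differential and linear attacks is measured by its derivatives and by its Walsh transform. Let $\mathbb F=\mathbb F_{2^n}$ and let $\operatorname{Tr}$ be the absolute trace.

**Definition 1.** A function $F\colon\mathbb F\to\mathbb F$ is *almost perfect nonlinear* (APN) if $x\mapsto F(x)+F(x+u)$ is two-to-one for all $u\ne0$. Its Walsh transform is
$$W_F(u,v)=\sum_{x\in\mathbb F}(-1)^{\operatorname{Tr}(ux+vF(x))}.$$
It is *almost bent* if $W_F(u,v)\in\{0,\pm2^{(n+1)/2}\}$ whenever $v\neq0$.

**Definition 2.** Two functions $F,G$ are *EA-equivalent* if $G=A_1\circ F\circ A_2+A_3$ with affine maps $A_i$, of which $A_1,A_2$ are bijective. They are *affine equivalent* if one can take $A_3=0$. They are *CCZ-equivalent* if an affine permutation of $\mathbb F^2$ carries one graph onto the other.

The CCZ-class of a Gold function is larger than what EA-equivalence and inversion produce [3]. Computations suggest that the Gold functions and their inverses are the only APN monomials with this property.

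**Conjecture 1** ([2, Conjecture 4.14]). *Let $F$ be a non-Gold APN monomial or the inverse function. Then each function CCZ-equivalent to $F$ is EA-equivalent to $F$ or, if $F$ is bijective, to $F^{-1}$.*

Computational evidence in small dimensions appears in [2], [4]. Göloğlu and Langevin [9] showed that Kasami functions with $4\mid n$ are not CCZ-equivalent to permutations, but this does not determine their EA-classes. Kölsch [11] proved the conjecture for the inverse function and left the other monomials open.

The problem amounts to finding the $n$-dimensional subspaces in the zero set of $W_F$ [5]. For the inverse function, the Walsh zeros satisfy trace equations of bounded degree, and [11] starts from these. For an almost bent function, about half of all points are Walsh zeros, and the subspaces in question have exactly the square root of the ambient size. A different method is needed.

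We treat the following almost bent permutations, with $n$ odd.

- The *Niho function* has exponent $2^{2s}+2^s-1$, where $4s\equiv-1\pmod n$ [7], [10].
- The *Kasami functions* have exponents $2^{2k}-2^k+1$. We assume $rk\equiv\pm1\pmod n$ for some $3\le r\le n^{1/9}$.

We prove Conjecture 1 for these functions when $n$ is large, and we classify the permutations in their CCZ-classes. Each fixed $r\ge3$ gives an infinite Kasami family, the first being $3k\equiv\pm1$. We do not prove the full conjecture; Section III lists what is not covered.

As in [11], we use the following reduction.

**Proposition 1** ([8]; see [11, Proposition 1]). *Suppose that $L_1(F(x))+L_2(x)$ is not a permutation for any nonzero linear maps $L_1,L_2$. Then each function CCZ-equivalent to $F$ is EA-equivalent to $F$ or $F^{-1}$, and each such permutation is affine equivalent to $F$ or $F^{-1}$.*

Several ideas come from earlier work. The polynomial in Proposition 2 is Dobbertin's [6]. The carry sequences in Proposition 3 are the tool of Hollmann and Xiang [10]. Lowering the degree of a trace function by multiplying with evenly spaced conjugates is the device by which Nawaz, Gong and Gupta bound algebraic immunity [12]. Ben-Sasson and Kopparty [1] studied traces of low-degree polynomials on subspaces. The new part is Theorem 1, which applies to rational functions of high algebraic degree.

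## II. Permutation polynomials of the form $L_1(x^d)+L_2(x)$

### A. Preliminaries and preparation

Throughout, $n$ is odd and $\theta$ is an automorphism of $\mathbb F$ with $\theta^r(x)=x^2$, where $r\ge3$. The *conjugates* of $x$ are $x_i=\theta^i(x)$. Indices are read modulo $n$, and $x_{i+r}=x_i^2$. For $\{a,b\}=\{1,2\}$ put
$$P(x)=x_0x_b/x_a,\qquad P(0)=0.$$
Up to a field automorphism:

- $P$ is the Kasami function for $\theta(x)=x^{2^{\pm k}}$ and $(a,b)=(1,2)$;
- $P$ is the Niho function for $\theta(x)=x^{2^{-s}}$, $r=4$ and $(a,b)=(2,1)$.

For $(u,v)\in\mathbb F^2$ we set
$$Q=u_0u_b+u_av_0,\qquad y=\frac{Q}{u_0u_b}=1+\frac v{P(u)}\quad(u\neq0).$$

Call
$$R(y)=\sum_{e\in E}y_0^{e_0}\cdots y_{r-1}^{e_{r-1}}$$
*admissible* if $E\subseteq\{0,\pm1\}^r$, every $e\in E$ has $e_0\ne0$, and some $e\in E$ has an entry $-1$. We first attach an admissible $R$ to each family.

**Proposition 2** (cf. [6]). *Let $P$ be a Kasami function and $\Delta=\{1+P(x)+P(x+1):x\in\mathbb F\}$. There is an admissible $R$ such that every $y\notin\Delta$ satisfies $y\neq0$ and $\operatorname{Tr}R(y)=1$.*

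*Proof.* Consider the monomials $y_0^{\pm1}\cdots y_{m-1}^{\pm1}$ whose last exponent is $1$ and in which no two consecutive exponents are $-1$. Let $A_m$ be the sum of those with first exponent $1$, and $B_m$ the sum of the others. Put $G_0=1$, $G_m=A_m+B_m$ and
$$w=R(y)=A_1+\dots+A_r+B_r.$$
This is admissible. We work in $\mathbb F_2[y_0^{\pm1},\dots,y_{r-1}^{\pm1}]$, with $y_r=y_0^2$. The identities $A_m=y_0\,\theta G_{m-1}$ and $B_{m+1}=\theta A_m/y_0$ give
$$w_0/y_0+w_1+w_2/y_1=1+\theta\bigl(A_r+A_{r-1}/y_{r-1}+\theta G_r/y_0\bigr).$$
Each monomial of $\theta G_r$ ends in $y_r=y_0^2$. Sorting by the exponent of $y_{r-1}$ shows that $\theta G_r/y_0=A_r+A_{r-1}/y_{r-1}$. Hence
$$w_0/y_0+w_1+w_2/y_1=1. \tag{1}$$
By (1), the element $\varepsilon=w_0w_1/y_0+w_1+\dots+w_r$ is fixed by $\theta$. So $\varepsilon^2=\varepsilon$, and $\varepsilon$ is a constant. Thus $y\mapsto w$ is an injective map $\mathbb F^*\to\mathbb F^*$, and at most $2^{n-1}-1$ nonzero $y$ have $\operatorname{Tr}w=0$.

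We have $0\in\Delta$. Each nonzero $y\in\Delta$ equals $z_0z_1/(x_1^2+x_1)$ for some $x\notin\mathbb F_2$, where $z=x_0+x_1$. This $z$ also solves (1), so $h=z+w$ solves the homogeneous equation. Multiplying (1) by $h_1$ and taking traces gives
$$\operatorname{Tr}h=\operatorname{Tr}\bigl(w_1(h_2/y_1+h_1+h_0/y_0)\bigr)=0.$$
So $\operatorname{Tr}w=\operatorname{Tr}z=0$. Since $P$ is APN, $|\Delta\setminus\{0\}|=2^{n-1}-1$, and the claim follows. ∎

**Proposition 3.** *Let $P$ be the Niho function, $n\ge9$, and*
$$R(y)=y_0y_2\,(1+1/y_1+1/y_3).$$
*If $u\ne0$ and $W_P(u,v)=0$, then $y\neq0$ and $\operatorname{Tr}R(y)=1$.*

*Proof.* We have $W_P(u,v)=W_P(1,c)$ with $c=v/P(u)=y+1$. The case $c=0$ is clear, so let $c\ne0$.

Put $N=2^n-1$, $\tau\equiv2^{-s}\pmod N$ and $\delta=1+\tau-\tau^2$. Then $P(x)=x^\delta$. The exponent $\delta$ is invertible, because $\delta(1+\tau+\tau^3)\equiv3$. Let $\omega$ be the Teichmüller character and
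$$G(j)=\sum_{x\ne0}\omega(x)^{-j}(-1)^{\operatorname{Tr}x}.$$
Fourier inversion gives
$$N\,W_P(1,c)=2^n+\sum_{0<j<N}G(-\delta j)G(j)\,\omega(c)^j .$$
Stickelberger's congruence says that $G(j)\equiv2^{\operatorname{wt}j}\pmod{2^{\operatorname{wt}j+1}}$, where $\operatorname{wt}$ is the binary weight of the least residue. We will show that
$$\operatorname{wt}j+\operatorname{wt}(-\delta j)\ge(n+1)/2.$$
It then follows that $W_P(1,c)=0$ forces $H=\sum c^j=0$, where the sum runs over the $j$ for which equality holds.

*Carries.* Write $-\delta j\equiv\sum\alpha_i\tau^i$ and $j\equiv\sum\beta_i\tau^i$ with binary digits. There is a unique $n$-periodic integer sequence $k_i$ with
$$\alpha_i=2k_i-k_{i-4}-\beta_i-\beta_{i-1}+\beta_{i-2}. \tag{2}$$
Moreover $\sum k_i=\sum\alpha_i+\sum\beta_i>0$. A negative minimum of the $k_i$ would force $k_i=-1$ for all $i$, so $k_i\ge0$.

The numbers $M_i=k_i+k_{i-1}+k_{i-3}+\beta_i-\beta_{i-1}$ satisfy
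$$2M_i=M_{i-4}+\alpha_i+\alpha_{i-1}+\alpha_{i-3}+3\beta_i.$$
So their minimum is nonnegative, and it can be zero only if all $\beta_i$ vanish. Hence $M_i\ge1$. Applying this at $i$, $i-1$ and $i-3$, and using (2), we obtain
$$k_i+k_{i-1}+k_{i-3}\ge1+\beta_{i-1}-\beta_i, \tag{3}$$
$$2k_i+k_{i-1}+k_{i-2}\ge1+\alpha_i+\beta_i, \tag{4}$$
$$2k_i+2k_{i-2}+k_{i-3}\ge1. \tag{5}$$
These exclude the patterns $000$, $0100$ and $00{*}0$ from the cyclic word $(k_i)$. So any four consecutive carries sum to at least $2$, and $\sum k_i\ge(n+1)/2$.

*Equality.* Suppose that $\sum k_i=(n+1)/2$. Then the $n$ sums of four consecutive carries exceed $2$ by a total of $2$. A carry $k_i\ge2$ would lie in three sums that are at least $3$. So the word is binary. Each $00$ has $11$ on both sides, and there is exactly one more $1$ than $0$.

If $00$ does not occur, the word is $110(10)^m$. Then (2) gives $\beta_2=0$ at $i=2$ and $\beta_2=1$ at $i=4$, which is impossible.

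Otherwise, cut the word after each $00$. All resulting blocks are $1100$, except for one, which is $11100$ or $110(10)^m1100$. By (3) and (4), the last two $\beta$'s and the last $\alpha$ of each block vanish. So (2) can be solved one block at a time. By (4), we also have $\alpha_i=\beta_i=0$ at the end of each pattern $010$. Numbering each block from $0$, we find the following solutions.

| Block | Values of $2k_i-k_{i-4}$ | Possible supports of $\beta$ |
|---|---|---|
| $1100$ | $1,1,0,0$ | $\emptyset$, $\{0\}$ |
| $11100$ | $1,1,2,0,-1$ | $\{1,2\}$ |
| $1101100$ | $1,1,0,2,1,-1,0$ | $\{3\}$, $\{0,3\}$, $\{0,2,3\}$ |
| $110(10)^m1100$, $m\ge1$ | $1,1,0,2,-1,(1,0)^{m-1},1,2,-1,0$ | $\{0,2,2m+3\}$ |

*Summation.* For $\mu\equiv n\pmod4$ let $Y_\mu=y_\mu y_{\mu+4}\cdots y_{n-4}$, with $Y_n=1$. This is the contribution of the blocks $1100$ from position $\mu$ onwards. Summing over the position of the exceptional block produces a trace. The sum over its length telescopes, since $c_\mu Y_{\mu+4}=Y_\mu+Y_{\mu+4}$. We get
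$$H=\begin{cases}\operatorname{Tr}\bigl(c_1c_2Y_5+c_0c_2(Y_5+1)\bigr),&n\equiv1\pmod 4,\\ \operatorname{Tr}\bigl(c_{-1}Y_3+c_0c_2(Y_3+1)\bigr),&n\equiv3\pmod 4,\end{cases}$$
where in the second case $c_3y_0Y_7$ has been replaced by its conjugate $c_{-1}Y_3$.

If $y=0$, then $H=1$. Otherwise $Y_\mu=y_0/y_\mu$. The terms containing $Y_5$, respectively $Y_3$, then sum to
$$\frac{c_2y_0}{y_1}+\Bigl(\frac{c_{-2}y_0}{y_1}\Bigr)^2,\quad\text{respectively}\quad \frac{y_0}{y_{-1}}+\Bigl(\frac{y_0}{y_{-1}}\Bigr)^2+\frac{y_0y_2+y_2y_4}{y_3}.$$
Both expressions have the same trace as $y_0y_2/y_1+y_0y_2/y_3$. Finally $\operatorname{Tr}(c_0c_2)=\operatorname{Tr}(y_0y_2)+1$. Thus $H=1+\operatorname{Tr}R(y)$. ∎

We need three more lemmas. A *$\theta$-polynomial* is an operator $\sum c_i\theta^i$ with $c_i\in\mathbb F$. A nonzero one of degree $m$ has a kernel of dimension at most $m$. Indeed, if it kills $z\ne0$, then it has the right factor $\theta+z_1/z_0$, and we can use induction. The same bound holds for any generator of the Galois group. Linear independence of maps into $\mathbb F$ is always meant over $\mathbb F$.

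**Lemma 1.** *Let $w$ be an $\mathbb F_2$-linear map into $\mathbb F$ of rank $\rho$. Then any $\rho$ consecutive conjugates of $w$ are independent. If $\rho\ge n/2$ and $1\le L\le n/100$, then for every $X$ the conjugates with indices in $[0,L]\cup[X,X+L]$ are independent.*

*Proof.* The first claim is the kernel bound. For the second, one of $X$ and $2X$ is within $n/3$ of a multiple of $n$. Apply the first claim to $\theta$ or to its square root in the Galois group, accordingly. ∎

The *weight* of a monomial is the total number of binary ones in its exponents. We allow exponents in $\mathbb Z[1/2]_{\ge0}$. The weight of a polynomial is the largest weight of its monomials. A polynomial of weight at most $1$ is called *affine*. Substituting affine polynomials for the variables does not raise the weight. By $\deg$ we mean the algebraic degree of a function.

**Lemma 2.** *Let $\zeta_1,\dots,\zeta_s,\xi_1,\dots,\xi_l$ be affine maps from an affine space over $\mathbb F_2$ to $\mathbb F$. Suppose that the linear parts of all $\zeta_i^{2^j}$ $(0\le j\le m_i)$ and all $\xi_i$ are independent. Let $f\ne0$ be an ordinary polynomial of degree less than $2^{m_i+1}$ in the $i$-th variable. If $G$ equals $\xi_1\cdots\xi_l$ up to terms of lower degree, then*
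$$\deg\bigl(f(\zeta)G\bigr)=\operatorname{wt}f+l.$$

*Proof.* The square of a linear map is linear. So, for any basis of the linear maps, the graded algebra of the degree filtration is the polynomial algebra on that basis modulo its squares. Expanding the exponents in binary turns the monomials of $f$ into distinct squarefree products of basis elements. ∎

The last lemma says that a long trace sum with a pole cannot be a quotient of two polynomials of small weight.

**Lemma 3.** *Let $D\ge4$ and $\Lambda=4D$. Let $f$ and $g\ne0$ be polynomials in $x$ of weight at most $D$ over a field of characteristic $2$. Suppose that the lowest exponent $\gamma_0$ of $g$ has no binary one in the positions $2,\dots,\Lambda$. Let $S=S_2x^{-2}+S_1x^{-1}+O(1)$ be a rational function with $S_2\ne S_1^2$. Then*
$$f\neq g\sum_{s=0}^{\Lambda-1}S^{2^s}.$$

*Proof.* Suppose that equality holds. The polar part of the sum is $\sum_{s=0}^\Lambda c_sx^{-2^s}$, where
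$$c_s=(S_2+S_1^2)^{2^{s-1}}\ne0\qquad(1\le s<\Lambda).$$
Only this part contributes to exponents below $\gamma_0$.

Call a pair $(\gamma,s)$ *good* if $x^\gamma$ occurs in $g$ and
$$\gamma-\gamma_0<2^s,\qquad (\gamma\bmod2^{\Lambda+1})<2^{s-1},\qquad 3\le s\le3+2(\operatorname{wt}\gamma-\operatorname{wt}\gamma_0).$$
The pair $(\gamma_0,3)$ is good. Choose a good pair with $\operatorname{wt}\gamma$ maximal.

The number $\gamma-2^s$ is less than $\gamma_0$. Modulo $2^{\Lambda+1}$ it has ones in all positions $s,\dots,\Lambda$. Since $s\le2D+3$, there are more than $D$ of these, so it is not an exponent of $f$. The corresponding term must therefore cancel. This gives $\gamma-2^s=\gamma'-2^{s'}$ with $s'\ne s$, $s'\le\Lambda$, and $x^{\gamma'}$ occurring in $g$.

If $s'<s$, then $\gamma'$ has the same long run of ones, which is impossible. So $s'>s$ and
$$\gamma'=\gamma+2^s+\dots+2^{s'-1}.$$
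Then $\operatorname{wt}\gamma'=\operatorname{wt}\gamma+s'-s$, and $(\gamma',s'+1)$ is good. This contradicts maximality. ∎

### B. The proof of the non-existence of the permutations

**Theorem 1.** *There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ be odd, let $3\le r\le n^{1/9}$, and let $R$ be admissible. Let $U\subseteq\mathbb F^2$ be an $n$-dimensional subspace such that*
$$y\ne0\quad\text{and}\quad\operatorname{Tr}R(y)=1\qquad\text{for all }(u,v)\in U\text{ with }u\neq0.$$
*Then $U=\mathbb F\times\{0\}$ or $U=\{0\}\times\mathbb F$.*

The proof has three steps.

- We clear denominators and obtain a function of small degree on $U$.
- If $v$ is not tied to $u$ by a short linear relation, we apply Lemma 3 directly.
- If it is, we parametrize a large part of $U$ and apply Lemma 3 along a line crossing $Q=0$.

We assume throughout that $n$ is large, and we regard $u_i,v_i,Q_i$ as functions on $U$.

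**Step 1: clearing denominators.** Put $S=\sum_{p=0}^{r-1}\theta^pR$. As a Laurent polynomial in $y_0,\dots,y_{r-1}$, it has the form
$$S=S_2y_0^{-2}+S_1y_0^{-1}+(\text{terms regular at }y_0=0),$$
where $S_1,S_2$ do not involve $y_0$. We claim that
$$S_2+S_1^2\ne0. \tag{6}$$
The left side has one monomial for each pair $(p,e)$ with $1\le p\le r$, $e\in E$ and $e_{r-p}=-1$. That monomial is $y_r\prod_i y_{p+i}^{e_i}$. Its exponents lie in $\{0,\pm1,\pm2\}$ and determine the indices $p+i$ with $e_i\ne0$, together with their signs. Since $e_0\ne0$, they determine $(p,e)$. So no cancellation occurs, and (6) follows.

Let $\ell\ge20\sqrt n$ be an integer with $r^2\ell=o(n)$, to be fixed later. Set
$$D=10r\ell,\qquad\Lambda=4D,\qquad W=2r\Lambda,\qquad h=\lceil\log_2n\rceil.$$
Cut the cyclic sequence of indices $0,r,2r,\dots$ into blocks with between $\ell/3$ and $\ell/2$ terms. Let $T$ contain one index from each block, so that $|T|\le3n/\ell\le\ell/100$. Define
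$$T'=(T\setminus\{2r,3r,\dots,\Lambda r\})\cup\{r\},$$
$$g=\prod_{t\in T}u_t^2\prod_{t\in T'}Q_t,\qquad f=g\sum_{s=0}^{\Lambda-1}S^{2^s}=g\sum_{0\le p<r\Lambda}\theta^pR. \tag{7}$$

For every $i$, one of $i+r,\dots,i+\ell r$ lies in $T$. The same holds for $T'$, unless $i\in\{r,2r,\dots,(\Lambda-1)r\}$. For these exceptional $i$, at most $\Lambda+\ell$ steps are needed.

We cancel denominators as follows. If $0\le e_j\le e\le2$ and $e\geq 1$, then
$$x_t^e\Big/\prod_{j=1}^m x_{t-jr}^{e_j}$$
is a power of $x_{t-mr}$ with exponent in $[1,2^{m+1}]$. It is therefore a nonempty product of at most $m+1$ conjugates, with indices in $[t-mr,t+r]$.

In a monomial of $\theta^pR$, each $Q_i$ occurs at most once in the denominator and each $u_i$ at most twice. Assign each such factor to the next index of $T'$ or $T$, respectively, in steps of $r$. Then $g\,\theta^pR$ becomes a sum of products of conjugates of $u$ and $v$. Each product has at most $n$ factors, and at least one of them is a conjugate of $u$.

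For $r\Lambda\le p<n$, no exceptional index occurs. These products then have at most
$$3|T|+3r\ell+2\ell+5r+4\le D$$
factors. The hypothesis gives
$$f=g+\sum_{r\Lambda\le p<n}g\,\theta^pR$$
wherever $u\ne0$. Both sides, written as polynomials, vanish where $u=0$. Therefore
$$\deg f\le D\quad\text{on }U. \tag{8}$$

The cancellations in $f$ itself use only the rules $u_{i+r}=u_i^2$ and $Q_{i+r}=Q_i^2$, with indices in $[0,W+r]$. Let $f_0$ and $g_0$ be obtained from $f$ and $g$ by omitting the factors $u_t^2Q_t$ with $t\in T\setminus[0,W]$. They involve only indices in $[0,W+r]$. Both $g$ and $g_0$ are sums of products of at most $D$ conjugates.

Now put $\ell_1=\lceil20\sqrt n\,\rceil$ and $L=100r^2\ell_1$. A *relation* is a nontrivial linear dependence on $U$ among
$$v_i\quad(0\le i\le L)\qquad\text{and}\qquad u_i\quad(i\in[0,L]\cup[X,X+L]),$$
for some $X$.

**Step 2: there is no relation, or there is one involving only $u$.** Take $\ell=\ell_1$, and let $J=[0,W+r(h+1)]\subseteq[0,L]$.

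*Suppose first that there is no relation.* We choose $T$ block by block. If a block meets $[0,W]$, we choose its index there. In any other block we choose $t$ so that
$$u_t,\ u_{t+1},\ u_{t+2},\ u_{t+r}$$
are independent modulo the $u_i,v_i$ with $i\in J$ and the quadruples already chosen.

Such a choice exists. Taking every second index of the block gives at least $\ell/6-1$ disjoint quadruples, of which at most $h+2$ meet $J$. The others are jointly independent modulo the $u_i,v_i$ with $i\in J$, because there is no relation. So the earlier choices exclude at most $4|T|\le\ell/25$ of them.

For each of the $l$ indices $t$ chosen in this way,
$$u_{t+a}u_t^2Q_t=u_tu_{t+1}u_{t+2}u_{t+r}+(\text{a function of degree at most }3).$$
Regard $f_0$ as a polynomial in $u_0,\dots,u_{r-1},v_0,\dots,v_{r-1}$. The margin $rh$ in $J$ ensures that Lemma 2 applies to $f\prod_tu_{t+a}$. Together with (8), it gives
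$$\operatorname{wt}f_0+4l\le D+l.$$
So $\operatorname{wt}f_0\le D$.

By (6), we can choose nonzero $\eta_1,\dots,\eta_{r-1}\in\overline{\mathbb F}$ at which $S_2\ne S_1^2$. Substitute
$$u_i=1\quad(0\le i<r),\qquad v_0=1+x,\qquad v_i=1+\eta_i\quad(1\le i<r).$$
Then $y_0=x$, and $y_i=\eta_i$ for $1\le i<r$. The polynomial $g_0$ becomes a nonzero multiple of $x^{\gamma_0}$, where $\gamma_0$ is the sum of the $2^j$ with $rj\in T'\cap[0,W]$. No $j\in[2,\Lambda]$ occurs in this sum. The identity $f_0=g_0\sum S^{2^s}$ now contradicts Lemma 3.

*Suppose next that some relation involves only $u$.* By Lemma 1, $u$ has rank less than $n/2$. So $U_0=U\cap(\{0\}\times\mathbb F)$ has dimension greater than $n/2$. If $U\ne\{0\}\times\mathbb F$, restrict to a coset of $U_0$ on which $u$ is a nonzero constant. On this coset, $Q_i$ and $y_i$ are affine, and their linear parts are nonzero multiples of $v_i$.

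Lemma 1 applies to $v$ on $U_0$. Hence the same greedy choice makes the $v_t$ with $t\in T\setminus[0,W]$ independent modulo the $v_i$ with $i\in J$. By Lemma 2, $f_0$ has weight at most $D$ as a polynomial in $y_0,\dots,y_{r-1}$. Substituting $y_0=x$ and $y_i=\eta_i$ gives the same contradiction.

**Step 3: some relation involves $v$.** Write this relation as
$$Cv=G_1u+G_2\theta^Xu,$$
with $\theta$-polynomials of degree at most $L$ and $C\ne0$. We assume $U\ne\mathbb F\times\{0\}$ and derive a contradiction.

*Parametrization.* There are $\theta$-polynomials $A\ne0$, $B_1$, $B_2$ of degree at most $3L$ such that
$$G_1A=CB_1,\qquad G_2\theta^XA=CB_2\theta^X.$$
To see this, send each $A$ of degree at most $2L$ to its two remainders on division by $C$. This is an additive map from a group of order $2^{(2L+1)n}$ to one of order at most $2^{2Ln}$, so it has a nonzero kernel.

The solution space of the relation contains $U$ and has dimension at most $n+L$. Hence
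$$Z=\{z\in\mathbb F:(Az,\ B_1z+B_2\theta^Xz)\in U\}$$
has codimension at most $L$. For a base point $(u^0,v^0)\in U$, chosen below, substitute
$$u=u^0+Az,\qquad v=v^0+B_1z+B_2\theta^Xz\qquad(z\in Z).$$

Now take $\ell=100L$ and any permitted $T$. Then $W=O(r^4\sqrt n)=o(n)$. Consider the intervals $[0,W+4L]$ and $[t,t+4L]$ for $t\in T$, together with their translates by $X$. There are at most $0.06\,n/L+4$ of them, and they cover fewer than $n/3$ indices. So they miss some interval of length $L$. By Lemma 1, the $z_i$ with indices in their union are independent on $Z$.

Merge overlapping intervals. In each merged interval, treat the first $r$ conjugates of $z$ as variables; the other conjugates in it are their iterated squares. Every $u_i$ and $v_i$ occurring in $f$ or $g$ becomes an affine polynomial in these variables, and (7) holds as an identity of rational functions. Since $4L\ge3L+r+rh$, Lemma 2 and (8) show that
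$$\operatorname{wt}f\le D,\qquad\operatorname{wt}g\le D.$$

Let $I$ be the merged interval containing $[0,W+4L]$, and let $I'$ be the one containing its translate by $X$. Call the variables of $I$ *inner* and all others *outer*. Let $\mathbb K$ be an algebraic closure of the field generated over $\mathbb F$ by the outer variables.

Up to constants in $\mathbb K$, the maps $u$ and $v$ are Laurent $\theta$-polynomials in the inner $z$, with coefficients in $\mathbb F$. Renumber the $z_i$ so that the lowest power of $\theta$ occurring in this pair is $\theta^0$. Call its two coefficients $\alpha$ and $\beta$. We use $z_0,\dots,z_{r-1}$ as coordinates on $\mathbb K^r$. Passing to them from the inner variables only raises coordinates to powers of $2$, so it changes neither weights nor zero sets.

The Jacobian matrix of $\psi=(y_0,\dots,y_{r-1})$ is triangular, because squares have zero derivative. Its diagonal entries are
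$$\frac{\partial y_i}{\partial z_i}=\frac{u_{i+a}\,w_i}{u_i^2u_{i+b}},\qquad w_i=\beta_iu_i+\alpha_iv_i. \tag{9}$$
The same triangularity, starting from the lowest term of $A$, shows that $u_0,\dots,u_{r-1}$ are algebraically independent over $\mathbb K$.

*Choice of the base point.* Call the base point *exceptional* if the polynomial identity
$$v_0=\lambda_0u_0+\lambda_1u_1+\lambda_2u_2,\qquad\lambda_a=\lambda_0\lambda_b, \tag{10}$$
holds. Comparing linear parts shows that the $\lambda_i$ then lie in $\mathbb F$ and do not depend on the base point. Comparing constant terms shows that the base point itself satisfies (10).

Suppose every base point is exceptional. Then $U$ is the graph of (10), and on $U$ we have
$$Q=(u_0+\lambda_bu_a)(u_b+\lambda_0u_a).$$
Since $n$ is odd, the maps $u\mapsto u_0/u_a$ and $u\mapsto u_b/u_a$ permute $\mathbb F^*$. As $Q\ne0$ whenever $u\ne0$, all $\lambda_i$ must vanish. This gives $U=\mathbb F\times\{0\}$, which we excluded.

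So we may fix a base point that is not exceptional. Then $w_0$ is a nonzero polynomial, since $w_0=0$ would give (10) with $\lambda_1=\lambda_2=0$. Hence all $w_i$ are nonzero.

*A component of $Q_0=0$.* We claim that $\{Q_0=0\}\subseteq\mathbb K^r$ has an irreducible component $Y$ that is not a coset of an additive subgroup.

Let $\Gamma\subseteq\mathbb K^4$ be the image of $(u_0,u_1,u_2,v_0)$. It is a coset of a closed connected subgroup of dimension $3$ or $4$. Let $\mathcal Q\subset\mathbb K^4$ be the quadric $Q=0$. If the claim fails, then $\Gamma\cap\mathcal Q$ is a finite union of cosets.

Suppose that a coset $p+H$ of a connected subgroup lies in $\mathcal Q$. Then $Q(q)=\langle p,q\rangle$ for all $q\in H$, where $\langle\,,\rangle$ is the nondegenerate polar form of $Q$. Thus $H$ spans a totally isotropic subspace, and $\dim H\le2$. If $\dim H=2$, then $H$ is a plane. Scaling $q$ then shows that $p\in H^\perp=H$.

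It follows that $\dim\Gamma=3$ and that $\Gamma\cap\mathcal Q$ is a finite union of planes through the origin. Write the equation of $\Gamma$ as
$$\Phi=c+\sum_j\varphi_j^{2^j}=0,$$
with linear forms $\varphi_j$. For general $p\in\mathcal Q$, the polynomial $\Phi(xp)$ has no nonzero root, so it is a monomial in $x$. No nonzero $\varphi_j$ vanishes on all of $\mathcal Q$. Hence $\Phi$ has only one term, and $\Gamma$ is a linear hyperplane $v_0=\lambda_0u_0+\lambda_1u_1+\lambda_2u_2$. On this hyperplane,
$$Q=(u_0+\lambda_bu_a)(u_b+\lambda_0u_a)+(\lambda_a+\lambda_0\lambda_b)u_a^2.$$
This vanishes on a plane only if $\lambda_a=\lambda_0\lambda_b$. The base point would then be exceptional, and the claim follows.

The components of the zero set of a nonzero affine polynomial are cosets. So no such polynomial vanishes on $Y$. In particular, no $u_i$ or $w_i$ does. By (9), $\psi$ is étale at the general point of $Y$. Therefore $\psi(Y)$ is dense in the hyperplane $y_0=0$. At a general point of $Y$ we thus have $y_1\cdots y_{r-1}\ne0$ and, by (6), $S_2\ne S_1^2$.

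*The factors of $g$.* Let $t\in T'$. The polynomial $Q_t$ is nonzero, since its values are nonzero wherever $u\ne0$. We show that if $Q_t$ vanishes on $Y$, then
$$t\equiv rj\pmod n\quad\text{and}\quad Q_t=Q_0^{2^j},\qquad\text{for some } j \text{ with } |rj|<n/3. \tag{11}$$
There are three cases.

1. *$t\notin I$.* Then $Q_t$ is affine in the inner variables, so it does not vanish on $Y$.

2. *$t\in I$, and either $B_2=0$ or $t+X\in I'$.* Both $I$ and $I'$ are shorter than $n/3$. So the offset of $t$ from $0$ in $I$ equals the offset of $t+X$ from $X$ in $I'$, whenever the latter is relevant. Write this offset as $i+rj$ with $0\le i<r$. Then $Q_t=Q_i^{2^j}$, which vanishes on $Y$ only if $i=0$.

3. *$t\in I$, $B_2\ne0$, and $t+X$ lies in a merged interval $I''\ne I'$.* Suppose that $Q_t$ vanishes on $Y$. Then $Y$ is a component of both $Q_0=0$ and $Q_t=0$. These two equations involve disjoint sets of outer variables, so $Y$ is defined over $\overline{\mathbb F}$. At an $\overline{\mathbb F}$-point of $Y$ with $u_au_{t+a}\ne0$, they force $v_0,v_t\in\overline{\mathbb F}$. But one of $I',I''$ differs from $I$, and the corresponding value of $v$ is transcendental. This is a contradiction.

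This proves (11).

*Conclusion.* Choose a general point $z^*\in Y$ and a vector $\xi$ with $d\psi_{z^*}(\xi)=(1,0,\dots,0)$. On the line $z=z^*+x\xi$ we have
$$y_0=x+O(x^2),\qquad y_i=\eta_i+O(x^2)\quad(1\le i<r),$$
for some nonzero $\eta_i$. Hence
$$S=S_2(\eta)x^{-2}+S_1(\eta)x^{-1}+O(1),\qquad S_2(\eta)\ne S_1(\eta)^2.$$
The restrictions of $f$ and $g$ to this line have weight at most $D$. By (11), the order of $g$ at $x=0$ is a sum of distinct powers $2^j$ with $rj\in T'$. None of these has $2\le j\le\Lambda$. So (7) contradicts Lemma 3, and Theorem 1 is proved. ∎

**Theorem 2.** *Let $n\ge n_0$ be odd. Let $x^d$ be the Niho function, or a Kasami function with $rk\equiv\pm1\pmod n$ for some $3\le r\le n^{1/9}$. Then $L_1(x^d)+L_2(x)$ is not a permutation of $\mathbb F_{2^n}$ for any nonzero linear maps $L_1,L_2$.*

*Proof.* We may replace $x^d$ by $P$. We may also assume $n_0\ge4^9$, so that $r=4$ is allowed. Suppose that $L_1(P(x))+L_2(x)$ is a permutation.

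In the Kasami case, let
$$U=\{(u,v):L_2(u)+L_1(v)=0\}.$$
This space has dimension $n$. If $(u,v)\in U$ has $u\ne0$ and $y\in\Delta$, then $v=P(ux)+P(ux+u)$ for some $x$. The permutation would then take the same value at $ux$ and $ux+u$. So $y\notin\Delta$, and Proposition 2 gives the hypothesis of Theorem 1.

In the Niho case, let
$$U=\{(L_2^*(c),L_1^*(c)):c\in\mathbb F\},$$
where the star denotes the adjoint with respect to the trace form. All nonzero components of a permutation are balanced, so $W_P(L_2^*(c),L_1^*(c))=0$ for $c\ne0$. Thus $\dim U=n$, and Proposition 3 gives the hypothesis of Theorem 1.

In both cases $U$ is a coordinate axis. Hence $L_1=0$ or $L_2=0$. ∎

Combining Theorem 2 with Proposition 1 gives our main result.

**Theorem 3 (Main result).** *Let $n\ge n_0$ be odd. Let $F$ be the Niho function on $\mathbb F_{2^n}$, or a Kasami function $x^{2^{2k}-2^k+1}$ with $rk\equiv\pm1\pmod n$ for some $3\le r\le n^{1/9}$. Then the CCZ-class of $F$ is the union of the EA-classes of $F$ and $F^{-1}$. Every permutation in it is affine equivalent to $F$ or to $F^{-1}$.*

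## III. Conclusion and possible directions of future research

Conjecture 1 holds for all but finitely many Niho functions. It also holds for infinitely many families of Kasami functions. For a large prime $n$, these account for about $n^{1/9}$ of the $(n-1)/2$ exponents with $k<n/2$.

The constant $n_0$ is effective, but we have not optimized it, and it lies far beyond the reach of computer searches. Our theorem does not cover:

- the Welch and Dobbertin functions;
- Kasami functions in even dimension;
- Kasami functions with $r=2$ or $r>n^{1/9}$;
- any APN monomials not yet discovered.

The method needs the Walsh zeros, or the values missed by a derivative, to satisfy a trace equation given by a rational function of few conjugates. We know of no such equation for the Welch function, or for Kasami functions with large $r$. A version of Theorem 1 for algebraic functions would be a natural next step towards those cases.

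## References

[1] E. Ben-Sasson and S. Kopparty, "Affine dispersers from subspace polynomials," *SIAM J. Comput.*, vol. 41, 2012.

[2] L. Budaghyan, M. Calderini, and I. Villa, "On relations between CCZ- and EA-equivalences," *Cryptogr. Commun.*, vol. 12, pp. 85–100, 2020.

[3] L. Budaghyan, C. Carlet, and A. Pott, "New classes of almost bent and almost perfect nonlinear polynomials," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[4] M. Calderini, "On the EA-classes of known APN functions in small dimensions," *Cryptogr. Commun.*, vol. 12, 2020.

[5] A. Canteaut and L. Perrin, "On CCZ-equivalence, extended-affine equivalence, and function twisting," *Finite Fields Appl.*, vol. 56, 2019.

[6] H. Dobbertin, "Kasami power functions, permutation polynomials and cyclic difference sets," in *Difference Sets, Sequences and their Correlation Properties*, Kluwer, 1999, pp. 133–158.

[7] H. Dobbertin, "Almost perfect nonlinear power functions on GF($2^n$): the Niho case," *Inform. and Comput.*, vol. 151, 1999.

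[8] F. Göloğlu, L. Kölsch, G. Kyureghyan, and L. Perrin, "On subspaces of Kloosterman zeros and permutations of the form $L_1(x^{-1})+L_2(x)$," arXiv:2003.14068.

[9] F. Göloğlu and P. Langevin, "Almost perfect nonlinear families which are not equivalent to permutations," *Finite Fields Appl.*, vol. 67, 2020.

[10] H. D. L. Hollmann and Q. Xiang, "A proof of the Welch and Niho conjectures on cross-correlations of binary $m$-sequences," *Finite Fields Appl.*, vol. 7, 2001.

[11] L. Kölsch, "On CCZ-equivalence of the inverse function," arXiv:2008.08398.

[12] Y. Nawaz, G. Gong, and K. C. Gupta, "Upper bounds on algebraic immunity of Boolean power functions," in *Fast Software Encryption 2006*, LNCS 4047, pp. 375–389.
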